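\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\hm}{\hat{\mathfrak h}_-}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Modules over 2d space forms: a short proof]{A short proof of the classification of modules for the meromorphic open-string vertex algebra of a two-dimensional space form}
\author{Claude}
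\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's classification of the modules of class $\mathscr C$ for the meromorphic open-string vertex algebra of a two-dimensional orientable space form of curvature $K\neq0$. To each linear operator we attach an explicit module built on a polynomial Fock space. Polynomial interpolation and a uniqueness argument show that every module of class $\mathscr C$ has this form. Complete reducibility at the special eigenvalues $p(p-1)K$ then follows by comparing ranks. The same argument gives bases of the irreducible modules satisfying the covariant derivative condition, and shows that these modules are generated by local eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

The vertex operators of a vertex algebra are both associative and commutative. Keeping only the first property leads to Huang's meromorphic open-string vertex algebras \cite{H1}, or MOSVAs. The loss of commutativity leaves room for curvature. In \cite{H2}, Huang attached a MOSVA to every Riemannian manifold and used covariant derivatives to build modules from smooth functions. The modules generated by Laplace eigenfunctions are meant to serve as building blocks for a nonlinear $\sigma$-model.

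Qi \cite{Q1} worked out this theory for a two-dimensional orientable space form of curvature $K\neq0$. An eigenfunction with eigenvalue $\lambda$ gives an irreducible module $W(\lambda,[\mu])$ for each lowest weight $\mu$. Call $\lambda$ \emph{special} if $\lambda=p(p-1)K$ for some $p\in\Z_+$, and \emph{generic} otherwise. The main theorem \cite[Theorem 6.21 and Corollary 6.22]{Q1} concerns modules of class $\mathscr C$. These are the finite iterated extensions of the $W(\lambda,[\mu])$ on whose lowest weight space the parallel tensors obey the same relations as covariant derivatives. The theorem says that such a module is a direct sum of modules indexed by Jordan blocks. Blocks of every size occur at a generic eigenvalue, but only blocks of size one occur at a special eigenvalue.

The proof in \cite{Q1}, the only one we know of, works downward from an induced module. It finds a basis, derives a formula for lowest weight projections, takes three successive quotients, and proves irreducibility through the linear independence of certain symmetrized polynomials. These steps are then adapted to Jordan blocks, with a further argument for special eigenvalues. The sequel \cite{Q2} extends the computation of covariant derivatives to higher dimensions.

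In this paper we write down the answer first and then prove that it is unique. One construction covers generic eigenvalues, special eigenvalues and Jordan blocks together. We need no basis of the induced module and no projection formula, and we use no result of \cite{Q1}. The paper is arranged as follows.

In Section 2, we recall the definition of a module and Huang's constructions.

In Section 3, we show that the lowest weight space is governed by a single operator $A$. We also show that a module is determined by this space, provided that the space generates the module and meets every nonzero submodule.

In Section 4, we construct a module $L(A)$ with these two properties for every operator $A$. The key step is an interpolation lemma that extracts individual normally ordered monomials from the vertex operators. The irreducible modules are the case of a $1\times1$ matrix.

In Section 5, we prove the classification (Theorem \ref{main}) by computing the graded dimension of a module of class $\mathscr C$ in two ways.

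\textbf{Attribution.} The classification and the description of the irreducible modules are due to Qi. Lemma \ref{poly} is essentially \cite[Proposition 6.11]{Q1}, and we reprove it. Varying the orders of the derivatives in a vertex operator is also the idea behind \cite[Theorem 5.16]{Q1}; we use it in dual form. The ladder in Section \ref{ladder} is modeled on the classical weight modules for $\mathfrak{sl}_2$ \cite{B}. Proposition \ref{rigid} is a version of a principle familiar from Zhu's theory \cite{Z,DLM}, proved here by Goursat's graph argument.

\section{Background}

\subsection{Modules for a MOSVA}

We refer to \cite{H1} for the axioms of a MOSVA $V$, with vacuum $\one$ and translation operator $D_V$. For modules we follow \cite[Definition 2.3]{Q3}; see Remark \ref{D} for a comparison with the earlier definition.

\begin{defn}\label{module}
A \emph{$V$-module} is a graded space $W=\coprod_{m\in\C}W_{[m]}$, with $W_{[m]}=0$ for $\operatorname{Re}m\ll0$, together with operators $Y(v,x)=\sum_{n\in\Z}v_nx^{-n-1}$ depending linearly on $v\in V$, such that:
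\begin{enumerate}
\item for homogeneous $v$, the operator $v_n$ has weight $\wt v-n-1$;
\item $Y(\one,x)=1_W$ and $Y(D_Vv,x)=\frac{d}{dx}Y(v,x)$;
\item for $u\in V$ and $w\in W$ there is $k\in\N$ such that, for all $v\in V$,
\begin{equation}\label{assoc}
(x_0+x_2)^kY(u,x_0+x_2)Y(v,x_2)w=(x_0+x_2)^kY(Y(u,x_0)v,x_2)w.
\end{equation}
\end{enumerate}
Submodules are graded, and homomorphisms preserve weights.
\end{defn}

The next lemma is well known for vertex algebras \cite{DLM,LL}.

\begin{lemma}\label{span}
The submodule generated by a graded subspace $E\subseteq W$ is the span $S$ of the vectors $v_nw$ with $v\in V$, $n\in\Z$ and $w\in E$.
\end{lemma}

\begin{proof}
Clearly $E\subseteq S$. For $w\in E$, let $G(x_0,x_2)$ be the series $Y(u,x_0)Y(v,x_2)w$ taken modulo $S$. Its powers of $x_2$ are bounded below, and (\ref{assoc}) gives $(x_0+x_2)^kG(x_0+x_2,x_2)=0$. If $G$ had a nonzero lowest term $g(x_0)x_2^j$, the coefficient of $x_2^j$ in this equation would be $x_0^kg(x_0)\neq0$. So $G=0$, and $S$ is a submodule.
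\end{proof}

\subsection{Noncommutative Heisenberg modules}

Let $\h=\C h_+\oplus\C h_-$, with the symmetric form $(h_\pm,h_\pm)=0$, $(h_+,h_-)=2$. Fix $l\in\C^\times$. Let $\hm$ be the space with basis $h_\pm(-t)$, $t\in\Z_+$, where $h_\pm(-t)$ has weight $t$. We give $h_\pm$ and $h_\pm(-t)$ \emph{charge} $\pm1$. A superscript $n$ on a space denotes its part of charge $n$. A word $X$ in $h_\pm$ has a total charge $c(X)$, and is called \emph{neutral} if $c(X)=0$.

Let $N$ be a module for the tensor algebra $T(\h)$. For $a\in\h$ and $t\in\Z_+$, define operators on $T(\hm)\otimes N$, called \emph{modes}, as follows.
\begin{itemize}
\item $a(-t)$ is left multiplication on $T(\hm)$.
\item $a(t)$ is the derivation of $T(\hm)$ sending $b(-s)$ to $lt(a,b)\delta_{s,t}$.
\item $a(0)$ is the action of $a$ on $N$.
\end{itemize}
Normal ordering $\no{\ }$ puts negative modes on the left, positive modes in the middle and zero modes on the right, keeping the order within each group. Set
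\begin{equation}\label{Y}
Y\big(a_1(-m_1)\cdots a_r(-m_r)\one,x\big)=\sum_{\bn\in\Z^r}\ \prod_{j=1}^r\binom{-n_j-1}{m_j-1}x^{-n_j-m_j}\ \no{a_1(n_1)\cdots a_r(n_r)}.
\end{equation}

\begin{thm}[{\cite[Theorems 5.1 and 6.5]{H1}}]
For the trivial module $N=\C$, formula (\ref{Y}) makes $T(\hm)$ a MOSVA. For every $N$, it makes $T(\hm)\otimes N$ a module for this MOSVA.
\end{thm}

In \cite{H1} the constant $l$ is absorbed into the form, and associativity is stated analytically. The version (\ref{assoc}) comes from the Wick formulas \cite[Corollary 4.9 and (5.29)]{H1}. For monomials $u$ and $v$, they read
\begin{align*}
Y(u,x_1)Y(v,x_2)&=\textstyle\sum_\gamma g_\gamma(x_1-x_2)\,\no{Y(u_\gamma,x_1)Y(v_\gamma,x_2)},\\
Y(Y(u,x_0)v,x_2)&=\textstyle\sum_\gamma g_\gamma(x_0)\,\no{Y(u_\gamma,x_2+x_0)Y(v_\gamma,x_2)}.
\end{align*}
Here $\gamma$ runs over partial matchings of the factors of $u$ with those of $v$, the vectors $u_\gamma,v_\gamma$ omit the matched factors, and $g_\gamma$ is a Laurent monomial. On a vector of weight $d$, the exponents of $x_1$ in the normally ordered products are at least $-\wt u-d$. So (\ref{assoc}) holds with $k=\wt u+d$.

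Let
\[
F=\C[\,h_+(-t),\,h_-(-t):t\in\Z_+\,]
\]
be the commutative quotient of $T(\hm)$. The kernel of $T(\hm)\to F$ is stable under left multiplications and derivations. Hence (\ref{Y}) also makes $F\otimes N$ a module.

\subsection{The MOSVA of a space form and its eigenfunction modules}

Let $M$ be a connected oriented surface of constant curvature $K\neq0$. Identify $\h$ with the complexified tangent space at a point by $h_\pm=e_1\mp\sqrt{-1}\,e_2$, where $e_1,e_2$ is an oriented orthonormal basis. The holonomy group lies in $SO(2)$ and is not discrete, since $K\ne0$, so it equals $SO(2)$. A rotation by $\theta$ multiplies $h_\pm$ by $e^{\pm\sqrt{-1}\theta}$. Parallel tensors are therefore the tensors of charge zero. Thus the algebra of parallel tensors and Huang's MOSVA of $M$ are
\[
\Pi=T(\h)^0\qquad\text{and}\qquad V=T(\hm)^0.
\]
From now on $V$ denotes this MOSVA. It is called $V(l,\one)$ in \cite{Q1}.

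For an open set $U\subseteq M$, the space $C^\infty(U)$ of complex functions is a $\Pi$-module in which a tensor $X$ of degree $r$ acts by
\begin{equation}\label{psi}
f\mapsto(\sqrt{-1})^r(\nabla^rf)(X)
\end{equation}
\cite[Theorem 4.1]{H2}. In particular, $h_+h_-$ acts as $-\Delta$. The $T(\h)$-module $N=T(\h)\otimes_\Pi C^\infty(U)$ contains $C^\infty(U)$ as its part of charge zero. For $f\in C^\infty(U)$ and $\mu\in\C$, let $V_U(l,f)[\mu]$ be the $V$-submodule of $T(\hm)\otimes N$ generated by $f$, with weights shifted so that $f$ has weight $\mu$.

\section{Lowest weight spaces}

\subsection{The covariant derivative condition}

A $V$-module $W$ is a \emph{lowest weight module} if $W=\coprod_{d\in\N}W_{[\mu+d]}$ for some $\mu$, and $W$ is generated by $\Phi=W_{[\mu]}$. For homogeneous $v\in V$, we write $o(v)$ for the restriction of $v_{\wt v-1}$ to $\Phi$.

Consider (\ref{Y}) on the subspace $1\otimes N$. Positive modes kill this subspace, so the only term that preserves the weight is $\bn=0$. This gives
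\begin{equation}\label{top}
o\big(a_1(-m_1)\cdots a_r(-m_r)\one\big)=(-1)^{m_1+\cdots+m_r-r}\rho(a_1\cdots a_r),
\end{equation}
where $\rho$ denotes the action of $\Pi$.

\begin{defn}\label{cdc}
A representation $\rho$ of $\Pi$ satisfies the \emph{covariant derivative condition} if
\begin{equation}\label{ricci}
\rho\big(X(h_+h_--h_-h_+)X'\big)=2K\,c(X')\,\rho(XX')
\end{equation}
for all words $X,X'$, possibly empty, with $XX'$ neutral. A lowest weight $V$-module satisfies the condition if (\ref{top}) holds on $\Phi$ for such a representation $\rho$. In either case we put $A=\rho(h_+h_-)$.
\end{defn}

\begin{rema}
Formula (\ref{top}) spells out how \cite{Q1} regards $\Phi$ as a $\Pi$-module. There the vertex operators on a lowest weight module are expressed through modes, as in the induced modules \cite[Theorem 4.11 and Proposition 6.2]{Q1}. We keep only the consequence (\ref{top}), and do not assume that modes act on $W$.

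The formula does not follow from the module axioms. For example, take $N$ trivial. On the lowest weight space $\C h_+(-1)$ of the $V$-module $F^1$, we have $o(h_+(-1)h_-(-1)\one)=2l$ but $o((h_+(-1)h_-(-1))^2\one)=0$.
\end{rema}

\begin{rema}
Equation (\ref{ricci}) is \cite[Definition 6.8]{Q1} written in the basis $h_\pm$, except that the latter omits the factor $(\sqrt{-1})^r$ of (\ref{psi}). Omitting it changes the sign of the right side of (\ref{ricci}) and makes $A$ act on functions as $\Delta$. Our algebraic arguments hold for every $K\neq0$, so that normalization is covered by replacing $(K,\lambda)$ with $(-K,-\lambda)$. This does not change which eigenvalues are special.
\end{rema}

\begin{lemma}\label{functions}
The $\Pi$-module $C^\infty(U)$ satisfies the covariant derivative condition.
\end{lemma}

\begin{proof}
Apply the Ricci identity to the tensor $\nabla^kf$ and differentiate it $j$ more times. Since $\nabla R=0$, we obtain
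\[
(\nabla^{j+k+2}f)\big(X(ab-ba)X'\big)=-(\nabla^{j+k}f)\big(X\cdot R(a,b)X'\big)
\]
for $X,X'$ of degrees $j,k$, where $R(a,b)$ acts on $X'$ as a derivation. From $R(a,b)e=K((b,e)a-(a,e)b)$ we get $R(h_+,h_-)X'=2Kc(X')X'$. The two extra factors of $\sqrt{-1}$ in (\ref{psi}) cancel the minus sign.
\end{proof}

\begin{lemma}\label{poly}
Under the covariant derivative condition, each element of $\Pi$ acts by a polynomial in $A$ that does not depend on the representation. The same is therefore true of each $o(v)$.
\end{lemma}

\begin{proof}
By (\ref{ricci}), interchanging two adjacent letters of a neutral word changes its action by a fixed multiple of the action of a shorter neutral word. Such interchanges turn any neutral word into some $(h_+h_-)^r$, which acts by $A^r$. Now use induction on the length.
\end{proof}

\subsection{Reduced modules}

\begin{defn}
A lowest weight module is \emph{reduced} if every nonzero submodule contains a nonzero vector of the lowest weight $\mu$.
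\end{defn}

Every irreducible module is a reduced lowest weight module. Indeed, the weight spaces in one class modulo $\Z$ span a submodule, so only one class occurs, and the lowest nonzero weight space generates the module.

\begin{prop}\label{rigid}
Let $W$ and $W'$ be reduced modules of lowest weight $\mu$. If there is a linear isomorphism $g:W_{[\mu]}\to W'_{[\mu]}$ commuting with every $o(v)$, then $W\cong W'$.
\end{prop}

\begin{proof}
Let $\Gamma\subseteq W\oplus W'$ be the submodule generated by the graph of $g$. The graph is stable under every $o(v)$, so by Lemma \ref{span} it is all of $\Gamma_{[\mu]}$. Hence the submodules $\Gamma\cap W$ and $\Gamma\cap W'$ have no nonzero vector of weight $\mu$, and so they vanish. The projections $\Gamma\to W$ and $\Gamma\to W'$ are therefore injective. They are surjective because their images contain the lowest weight spaces.
\end{proof}

\section{The module attached to a linear operator}

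Throughout this section, $\mu\in\C$ is fixed.

\subsection{Construction}\label{ladder}

Let $A$ be any linear operator on a vector space $\Phi$. For $n\in\Z$, put
\[
P_n(z)=\prod_{j=1}^{|n|}\big(z-j(j-1)K\big),\qquad N_n=P_n(A)\Phi .
\]
Let $N=\bigoplus_{n\in\Z}N_n$ be the external direct sum, where $N_n$ has charge $n$. Note that $N_0=\Phi$.

If $n,n'$ are adjacent integers with $|n'|=|n|+1$, then $P_{n'}(z)=(z-nn'K)P_n(z)$. So there are two maps
\[
A-nn'K:N_n\twoheadrightarrow N_{n'},\qquad \text{inclusion}:N_{n'}\hookrightarrow N_n .
\]
Define $h_\pm:N_n\to N_{n\pm1}$ to be whichever of these maps applies. This makes $N$ a $T(\h)$-module in which \emph{steps away from $0$ are surjective and steps toward $0$ are injective}.

The two maps compose to $A-nn'K$ in either order. Thus on $N_n$,
\[
h_+h_-=A-n(n-1)K,\qquad h_-h_+=A-n(n+1)K,\qquad h_+h_--h_-h_+=2nK .
\]
A word $X'$ maps $N_0$ into $N_{c(X')}$. Hence the action of $\Pi$ on $N_0$ satisfies (\ref{ricci}), with $h_+h_-$ acting as $A$.

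Since $V$ preserves charge, the space
\begin{equation}\label{L}
L(A)=(F\otimes N)^0=\bigoplus_{n\in\Z}F^{-n}\otimes P_n(A)\Phi
\end{equation}
is a $V$-module. We shift its weights by $\mu$. Then $L(A)_{[\mu]}=1\otimes\Phi$, and (\ref{top}) holds on this space. The construction gives $L(A\oplus A')=L(A)\oplus L(A')$.

\subsection{Separation of modes}

\begin{lemma}\label{interp}
Let $a_1\cdots a_r$ be a neutral word. Every submodule $S$ of $L(A)$ is stable under each of the operators $\no{a_1(n_1)\cdots a_r(n_r)}$.
\end{lemma}

\begin{proof}
Fix $w\in S$ and $d\in\Z$. For $\bn\in\Z^r$ with $n_1+\cdots+n_r=d$, put $w_\bn=\no{a_1(n_1)\cdots a_r(n_r)}\,w$. This vector vanishes as soon as some $n_j$ is large. Since the sum of the $n_j$ is fixed, only finitely many $w_\bn$ are nonzero. Taking one coefficient in (\ref{Y}) shows that
\[
\sum_\bn g(\bn)\,w_\bn\in S\qquad\text{for }\ g(\bn)=\prod_{j=1}^r\binom{-n_j-1}{m_j-1},\quad m_1,\dots,m_r\in\Z_+ .
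\]
As $\binom{-n-1}{m-1}$ is a polynomial in $n$ of degree exactly $m-1$, these products span $\C[n_1,\dots,n_r]$. So the sum lies in $S$ for every polynomial $g$. Choose $g$ equal to $1$ at a given $\bn$ and to $0$ at the other points where $w_\bn\neq0$.
\end{proof}

\begin{thm}\label{structure}
$L(A)$ is a reduced lowest weight module satisfying the covariant derivative condition. Every reduced module of lowest weight $\mu$ that satisfies this condition is isomorphic to $L(A)$, where $A$ is the action of $h_+h_-$ on its lowest weight space.
\end{thm}

\begin{proof}
Let $\xi\in F^{-n}$ be a monomial. Choose a sign $\epsilon$ with $n=\epsilon|n|$. The operator $\xi\,h_\epsilon(0)^{|n|}$ is neutral and normally ordered. It maps $1\otimes\Phi$ onto $\xi\otimes N_n$, because steps away from $0$ are surjective. By Lemma \ref{interp}, the space $1\otimes\Phi$ generates $L(A)$.

Next, take a nonzero homogeneous vector $w$ in a submodule $S$. Write $w=\sum_\xi\xi\otimes\phi_\xi$, where $\xi$ runs over the monomials of one weight in $F$. Choose $\xi=\prod_jh_{i_j}(-t_j)\in F^{-n}$ with $\phi_\xi\neq0$, and put $\xi^*=\prod_jh_{-i_j}(t_j)$. On $F$, the mode $h_{-i}(t)$ is $2lt$ times the partial derivative in the variable $h_i(-t)$. So $\xi^*$ sends $\xi$ to a nonzero constant and kills all other monomials of the same weight. Since steps toward $0$ are injective, the neutral operator $\xi^*h_{-\epsilon}(0)^{|n|}$ sends $w$ to a nonzero vector of $1\otimes\Phi$. This vector lies in $S$ by Lemma \ref{interp}. Thus $L(A)$ is reduced.

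Finally, let $W$ be as in the second statement. By Lemma \ref{poly}, each $o(v)$ acts by the same polynomial in $A$ on the lowest weight spaces of $W$ and $L(A)$. Proposition \ref{rigid} gives $W\cong L(A)$.
\end{proof}

\subsection{Irreducible modules generated by eigenfunctions}

We write $L(\lambda)$ when $A$ is the scalar $\lambda$ on $\Phi=\C$.

\begin{thm}\label{irred}\leavevmode
\begin{enumerate}
\item If $f\neq0$ and $-\Delta f=\lambda f$ on $U$, then $V_U(l,f)[\mu]$ has a unique irreducible quotient, denoted $W(\lambda,[\mu])$, and this quotient is isomorphic to $L(\lambda)$. Every $\lambda\in\C$ occurs for some $U$ and $f$.
\item As a graded space, with weights shifted by $\mu$,
\[
W(\lambda,[\mu])\cong
\begin{cases}
F&\text{if $\lambda$ is generic},\\
\bigoplus_{|n|<p}F^n&\text{if }\lambda=p(p-1)K,\ p\in\Z_+.
\end{cases}
\]
\item Every irreducible module of lowest weight $\mu$ satisfying the covariant derivative condition is isomorphic to $W(\lambda,[\mu])$ for exactly one $\lambda$.
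\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemmas \ref{span}, \ref{functions} and \ref{poly}, the lowest weight space of $V_U(l,f)[\mu]$ is $\C f$. A submodule is thus proper exactly when its part of weight $\mu$ is zero, so there is a largest proper submodule. The quotient is irreducible, hence reduced, and has $A=\lambda$. By Theorem \ref{structure} it is $L(\lambda)$.

For existence, write the metric on a small geodesic annulus as $dr^2+s(r)^2d\theta^2$. Any nonzero solution $f(r)$ of the linear equation $f''+(s'/s)f'+\lambda f=0$ satisfies $-\Delta f=\lambda f$.

(2) This is (\ref{L}). For generic $\lambda$ no $P_n(\lambda)$ vanishes, and for $\lambda=p(p-1)K$ we have $P_n(\lambda)\neq0$ exactly when $|n|<p$.

(3) By Lemmas \ref{span} and \ref{poly}, an $A$-stable subspace $\Phi'\subseteq\Phi$ generates a submodule whose part of weight $\mu$ is $\Phi'$. So $\Phi$ is a simple $\C[z]$-module, with $z$ acting as $A$. It is therefore one-dimensional, and $A$ is a scalar $\lambda$. Now apply Theorem \ref{structure} and (1).
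\end{proof}

\begin{rema}
The monomials of $F$ give the bases of \cite[Theorems 5.13 and 5.18]{Q1}. For generic $\lambda$ the graded dimension is $q^\mu\prod_{t\geq1}(1-q^t)^{-2}$, which is the closed form asked for in \cite[Remark 5.14]{Q1}. Part (3) is \cite[Theorem 6.13]{Q1} without the assumption $\dim\Phi<\infty$.
\end{rema}

\section{Classification of modules of class $\mathscr C$}

\subsection{Indecomposable modules}

\begin{defn}[{\cite[Definition 6.15]{Q1}}]
A module $W$ of lowest weight $\mu$ is of \emph{class $\mathscr C$} if it is a lowest weight module satisfying the covariant derivative condition, and has a composition series
\[
W=W_1\supset W_2\supset\cdots\supset W_{s+1}=0,\qquad W_i/W_{i+1}\cong W(\lambda_i,[\mu]),\quad\lambda_i\in\C .
\]
\end{defn}

For generic $\lambda$ and $k\in\Z_+$, define $W(\lambda,[\mu],k)=L(J)$, where $J$ is the Jordan block of size $k$ with eigenvalue $\lambda$.

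\begin{prop}\label{block}
$W(\lambda,[\mu],k)$ is an indecomposable module of class $\mathscr C$. It has $k$ composition factors, all isomorphic to $W(\lambda,[\mu])$.
\end{prop}

\begin{proof}
Every $P_n(J)$ is invertible, so $N_n=\Phi$ for all $n$ and $L(J)=F\otimes\Phi$. The zero modes act on $\Phi$ by polynomials in $J$. A complete flag of $J$-stable subspaces $\Phi_i$ therefore gives submodules $F\otimes\Phi_i$ whose successive quotients are $L(\lambda)$. If $L(J)$ were a direct sum of two nonzero submodules, both would meet $\Phi$ by Theorem \ref{structure}. This would split the Jordan block, which is impossible.
\end{proof}

\subsection{The classification theorem}

\begin{thm}\label{main}
The modules of class $\mathscr C$ with lowest weight $\mu$ are, up to isomorphism, exactly the finite direct sums of modules $W(\lambda,[\mu],k)$ with $\lambda$ generic and modules $W(\lambda',[\mu])$ with $\lambda'$ special. The summands correspond to the Jordan blocks of $A$ on the lowest weight space, so they are unique up to order.
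\end{thm}

\begin{proof}
Such direct sums are of class $\mathscr C$ by Theorem \ref{irred} and Proposition \ref{block}. Conversely, let $W$ be of class $\mathscr C$.

Given a nonzero submodule $S$, let $i$ be the largest index with $S\subseteq W_i$. Then $S$ maps onto the irreducible module $W_i/W_{i+1}$, so $S_{[\mu]}\neq0$. Thus $W$ is reduced, and $W\cong L(A)$ by Theorem \ref{structure}. The spaces $(W_i)_{[\mu]}$ form a complete $A$-stable flag in $\Phi$. Hence $\dim\Phi=s$, and $\lambda_1,\dots,\lambda_s$ are the eigenvalues of $A$, counted with multiplicity.

Let $F^n_d$ be the part of $F^n$ of weight $d$. Apply (\ref{L}) once to $W$ and once to its composition factors. This gives
\[
\sum_{n\in\Z}\dim F^{-n}_d\cdot\rank P_n(A)=\dim W_{[\mu+d]}=\sum_{n\in\Z}\dim F^{-n}_d\cdot\#\{i:P_n(\lambda_i)\neq0\}
\]
for every $d\in\N$, and both sums are finite. Now
\begin{equation}\label{rank}
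\rank P_n(A)\geq\#\{i:P_n(\lambda_i)\neq0\},
\end{equation}
with equality exactly when $P_n(A)$ vanishes on the generalized eigenspaces of $A$ belonging to the roots of $P_n$. Since $F^{-n}_{|n|}\neq0$, equality must hold in (\ref{rank}) for every $n$.

A special value $\lambda'=p(p-1)K$ is a \emph{simple} root of $P_p$, because $K\neq0$. On its generalized eigenspace, $P_p(A)=(A-\lambda')P_{p-1}(A)$ vanishes and $P_{p-1}(A)$ is invertible. So $A=\lambda'$ there. Thus every Jordan block of $A$ with a special eigenvalue has size one. Since $L$ preserves direct sums, the Jordan decomposition of $A$ gives the required decomposition of $W$.
\end{proof}

In particular, $W(\lambda,[\mu],k)$ is the only indecomposable module of class $\mathscr C$ with the composition factors in Proposition \ref{block}. So it is the module with the same name in \cite{Q1}.

\begin{cor}
A module of class $\mathscr C$ is completely reducible if the eigenvalues of all its composition factors are special. \qed
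\end{cor}

\begin{rema}\label{D}
The definition of a module in \cite{H1,Q1} also lists an operator $D_W$ of weight one with $[D_W,Y(v,x)]=\frac d{dx}Y(v,x)$. Qi later dropped this requirement \cite[Remark 2.4]{Q3}, after finding a fermionic module for which it fails. Nothing is lost by dropping it here. Suppose $g:W\to W'$ is a homomorphism between reduced modules of lowest weight $\mu$ that carry such operators. Then $D_{W'}g-gD_W$ commutes with the vertex operators and raises weights. Its image is a submodule with no part of weight $\mu$, so it is zero. Hence all the isomorphisms and direct sum decompositions above respect $D_W$ whenever it exists.

In fact the requirement has to be dropped, because $W=L(\lambda)$ admits no $D_W$ when $\lambda\neq0$. To see this, let $f$ span the lowest weight space, let $v=a_1(-m_1)\cdots a_r(-m_r)\one\in V$, and put $m=\wt v$. The commutator formula gives $v_mD_Wf=m\,o(v)f$. Expanding by (\ref{Y}) and comparing the coefficients of $m_j$, we find
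\[
a_1(0)\cdots a_{j-1}(0)\,a_{j+1}(0)\cdots a_r(0)\,a_j(1)D_Wf=\rho(a_1\cdots a_r)f .
\]
The left side is the same for the word $h_+h_+h_-h_-$ with $j=2$ and the word $h_+h_-h_+h_-$ with $j=3$. So $\lambda(\lambda-2K)=\lambda^2$, and $\lambda=0$.
\end{rema}

\end{document}
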